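# On meteors and gambler's ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs that the meteor process converges to equilibrium and that it does so at the diffusive rate on tori. Both results are due to Billey, Burdzy, Pal and Sagan. A gambler's ruin estimate shows that, on every finite graph, the process equilibrates within a constant multiple of the mixing time of the random walk, as those authors conjectured. We also find the correct dependence of their torus theorem on the dimension.

## 1. Introduction

Place a pile of soil at each vertex of a finite connected graph with vertex set $V$. Meteors strike the vertices at the times of independent rate one Poisson processes, and each strike spreads the pile it hits evenly over the neighboring vertices. Write $\mathcal M_t=(M^x_t)_{x\in V}$ for the masses at time $t$, normalized to have sum $|V|$.

Billey, Burdzy, Pal and Sagan proved that $\mathcal M_t$ converges in law to a unique stationary distribution ([3], Theorem 3.2). Their principal quantitative result ([3], Theorem 3.6) concerns the torus $C_n^d$. It says that two copies of the process, with arbitrary initial states, can be coupled so that

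$$
\mathbb E\sum_{x\in V}|M^x_t-\widetilde M^x_t|\le \exp\Big(-\frac{c_3t}{dn^2}\Big)|V|,\qquad t\ge c_2dn^2, \tag{1.1}
$$

provided that $n\ge 1\vee c_1\sqrt{d\log d}$. Their proof first bounds the collision probability of two interacting random walks by a coupling with several cases. It deduces that two independent mass processes overlap. It then transfers the overlap to processes driven by the same meteors, by matching infinite families of walks, and iterates.

We will replace everything but the iteration by one observation. Give two grains of soil routes that are drawn in advance and eventually merge. The lead of one grain over the other, counted in steps, is a simple random walk that moves only while the grains are apart. If the lead vanishes on the common part of the routes, the grains never separate again. Gambler's ruin therefore bounds the time they spend apart. The argument uses no geometry, so it also proves the conjecture in [3], Remark 3.7, that the mixing time of the random walk governs convergence on every graph.

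One correction is needed. The constants in (1.1) are stated in [3] to be independent of $d$ as well as $n$. This is false, because $c_2$ must grow at least like $\log d$ (Proposition 4.2). The gambler's ruin argument proves (1.1) in each fixed dimension. A second short proof, independent of the first, gives (1.1) for all $n\ge2$ and $d\ge1$, with $c_2=\log(2d)$ and $c_3=1$. Thus the theorem holds in full once the unavoidable logarithm is inserted, and the restriction on $n$ can be dropped.

The closest earlier work, and the ideas that we borrow, are the following.

(i) The meteor process is the potlatch process of Liggett and Spitzer [8], who computed its stationary second moments. For reversible aperiodic kernels, Banerjee and Burdzy [2] bounded its rate of convergence by a spectral gap, with a prefactor that grows with the graph. They also obtained sharp estimates for the dual process on odd tori of fixed dimension, by estimating the convolution series that solves a renewal equation. Sau [10] adapted that method to the averaging process. Equation (4.3) below is a Fourier counterpart of the renewal equation, but we will not have to solve it.

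(ii) Random walks with shared clocks are the WIMPs of [3]. Elboim, Peres and Peretz [6] study such walks, with independent routes, by separating the routes from the jump counts. Our routes are instead shift-coupled in the sense of [1]. Waiting for a symmetric difference walk to vanish is the idea of Ornstein's coupling [9].

(iii) The proof of Theorem 3.1 is the classical backward iteration of stochastic matrices [4, 5]. Lemma 2.1 and our estimates for a single walk on the torus use textbook methods [7]. Applying Jensen's inequality to the time integral in a Feynman–Kac formula goes back to Symanzik [11]. To our knowledge, the upper bounds (3.1) and (4.2) are new.

Section 2 fixes the notation. Section 3 treats convergence and its rate on an arbitrary graph, and then on tori. Section 4 deals with the dependence on the dimension. No result of [3] is used.

## 2. Preliminaries

Let $k=|V|\ge2$ and let $\mathbf P=(p_{xy})$ be an irreducible stochastic matrix on $V$, not necessarily reversible. The model of the Introduction corresponds to simple random walk on the graph. We regard masses as row vectors, and write $\delta_v$ for the unit mass at $v$ and $\|f\|_1=\sum_v|f(v)|$. A meteor hit at $v$ acts by

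$$
f\mapsto f+f(v)(\delta_v\mathbf P-\delta_v). \tag{2.1}
$$

This is right multiplication by a stochastic matrix, so it does not increase $\|f\|_1$.

Let the meteors fall at all real times, and let $\mathcal G$ be the $\sigma$-field that they generate. Denote by $K_{s,t}$ the product, in chronological order, of the matrices of the hits in $(s,t]$, and put $K_t=K_{0,t}$. Then $\mathcal M_t=\mathcal M_0K_t$. Initial states belong to
$$\Delta=\Big\{f\ge0:\sum_vf(v)=k\Big\}.$$
They may be random, but are independent of $\mathcal G$. Unless we say otherwise, $\mathcal M$ and $\widetilde{\mathcal M}$ are coupled by using the same meteors.

Summing the increments in (2.1) over $v$ shows that $\mathbb EK_t=P_t:=e^{t(\mathbf P-I)}$, the transition matrix of the continuous time walk. Let

$$
\beta(t)=\tfrac12\max_{x,y}\|(\delta_x-\delta_y)P_t\|_1,\qquad
\rho(t)=\tfrac12\max_{x,y}\mathbb E\|(\delta_x-\delta_y)K_t\|_1 .
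$$

**Lemma 2.1.** *For $t\ge0$ and $u>0$,*
$$
\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1\le 2k\rho(t)\qquad\text{and}\qquad \rho(t)\le\rho(u)^{\lfloor t/u\rfloor}.
$$

*Proof.* A vector $f$ with sum zero is a nonnegative combination of the vectors $\delta_x-\delta_y$, with total weight $\|f\|_1/2$. Hence $\mathbb E\|fK_t\|_1\le\rho(t)\|f\|_1$, which gives the first claim. For the second, apply this inequality on consecutive time intervals of length $u$, whose matrices are independent. ∎

**Definition 2.2.** Let $Y=(Y_0,Y_1,\dots)$ be a sequence of vertices. The *grain with route $Y$* is the process $Z_t=Y_{J_t}$, where $J_0=0$ and the step count $J$ increases by one whenever a meteor hits the current position of the grain.

**Remark 2.3.** (i) Fix two routes. Each of the step counts $J,\widetilde J$ is then a rate one Poisson process. While the two grains are at the same vertex, the counts jump together. While they are apart, each count jumps alone at rate one.

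(ii) Suppose that $Y$ is a Markov chain with matrix $\mathbf P$, started at $x$ and independent of $\mathcal G$. Then

$$
\mathbb P(Z_t=v\mid\mathcal G)=K_t(x,v). \tag{2.2}
$$

To see this, fix the meteors and reveal $Y_{j+1}$ only when the grain takes its $(j+1)$st step. A hit at $v$ then changes the law of the position of the grain according to (2.1).

## 3. Convergence to equilibrium

We begin with the qualitative statement, which is [3], Theorem 3.2.

**Theorem 3.1.** *The meteor process has a unique stationary distribution $Q$ on $\Delta$. For every initial distribution, the law of $\mathcal M_t$ converges to $Q$ as $t\to\infty$.*

*Proof.* For $x\ne y$, choose distinct vertices $x=x_0,\dots,x_m=y$ with $p_{x_ix_{i+1}}>0$ for all $i<m$. With positive probability the only hits in $(0,1]$ are at $x_0,\dots,x_{m-1}$, in this order. In that case both $\delta_xK_1$ and $\delta_yK_1$ charge $y$. Hence $\rho(1)<1$, and $\rho(t)\to0$ by Lemma 2.1.

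The compact sets $\Delta K_{-t,0}$ decrease as $t$ grows, because $K_{-t-u,0}=K_{-t-u,-t}K_{-t,0}$. Their expected diameters are at most $2k^3\rho(t)$, so almost surely they shrink to a point. Let $Q$ be the law of this point. For any $\mathcal M_0$, the vector $\mathcal M_0K_{-t,0}$ converges to this point and has the same law as $\mathcal M_t$. This proves convergence, and shows that no law other than $Q$ can be stationary. Finally, let $t\to\infty$ in $\mathcal M_{t+u}=\mathcal M_tK_{t,t+u}$, where the two factors are independent, to see that $Q$ is stationary. ∎

The next theorem gives the rate.

**Theorem 3.2.** *For all $s,t>0$,*

$$
\beta(t)\le\rho(t)\le\beta(s)+5\sqrt{s/t}. \tag{3.1}
$$

*If $\beta(s)\le1/2$, then for all initial states and all $t\ge0$,*

$$
\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1\le 2k\,(3/4)^{\lfloor t/(400s)\rfloor}. \tag{3.2}
$$

*Proof.* The lower bound in (3.1) is Jensen's inequality. If $\beta(s)\le 1/2$, the upper bound gives $\rho(400s)\le3/4$, so (3.2) follows from Lemma 2.1. To prove the upper bound, fix $x,y\in V$. Since $\rho\le1$, we may assume that $s\le t$.

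*Step 1.* We choose the routes. Let $Y$ be a $\mathbf P$-chain started at $x$, and let $A$ be an independent Poisson variable with mean $s$, so that $Y_A$ has law $\delta_xP_s$. Define $(\widetilde Y,\widetilde A)$ in the same way, starting at $y$. Couple these two pairs, independently of $\mathcal G$, so that the event

$$
B=\{Y_{A+j}=\widetilde Y_{\widetilde A+j}\text{ for all }j\ge0\}
$$

has probability at least $1-\beta(s)$. To do so, draw $(Y_A,\widetilde Y_{\widetilde A})$ from an optimal coupling. Then draw each initial segment, including its length, from its conditional law given its endpoint. Continue the two chains with fresh steps, using the same steps for both if the endpoints agree.

Let $Z,\widetilde Z$ be the grains with these routes, and let
$$L_t=\int_0^t\mathbf 1_{\{Z_u\ne\widetilde Z_u\}}\,du$$
be the time they spend apart. The function $u\mapsto\|(\delta_x-\delta_y)K_u\|_1$ is nonincreasing. By (2.2) and the coupling inequality, it is bounded by $2\mathbb P(Z_u\ne\widetilde Z_u\mid\mathcal G)$. Averaging over $u\in[0,t]$, we get

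$$
\tfrac12\mathbb E\|(\delta_x-\delta_y)K_t\|_1\le \mathbb EL_t/t. \tag{3.3}
$$

*Step 2.* We estimate $L_t$. Let $\mathcal F_u$ be generated by $Y,\widetilde Y,A,\widetilde A$ and the hits in $(0,u]$. Define the lead
$$D_u=(J_u-A)-(\widetilde J_u-\widetilde A).$$
By Remark 2.3(i), $D$ is constant while the grains are together. While they are apart, it jumps by $+1$ and by $-1$ at rate one each. Thus $D$ and $D^2-2L$ are martingales.

Let $\sigma=\inf\{u\ge0:J_u=A\}$. Then $\mathbb EL_\sigma\le\mathbb E\sigma=\mathbb EA=s$. Also $\mathbb ED_0^2\le2\operatorname{Var}A+2\operatorname{Var}\widetilde A=4s$. Optional stopping and Fatou's lemma give $\mathbb ED_\sigma^2\le6s$, so $\mathbb E|D_\sigma|\le\sqrt{6s}$.

Put $R=\lceil\sqrt{2t}\,\rceil$ and

$$
\tau=\inf\{u\ge\sigma:D_u=0\text{ or }|D_u|\ge R\},\qquad F=\{\tau<\infty,\ D_\tau\ne0\}.
$$

We have the gambler's ruin estimates

$$
\mathbb P(F\mid\mathcal F_\sigma)\le \frac{|D_\sigma|}{R},\qquad
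\mathbb E(L_\tau-L_\sigma\mid\mathcal F_\sigma)\le\frac{(R-1)|D_\sigma|}{2}. \tag{3.4}
$$

They are trivial if $\tau=\sigma$. Otherwise they follow from optional stopping, since $|D|$ and $|D|(R-|D|)+2L$ are nonnegative martingales between $\sigma$ and $\tau$. This does not require $\tau$ to be finite.

If $B$ occurs, $\tau<\infty$ and $D_\tau=0$, then at time $\tau$ the grains are at the same place on the common part of their routes. They stay together from then on. Hence $L_t\le L_\tau$ on $B\setminus F$, the case $\tau=\infty$ being obvious. By (3.4),

$$
\frac{\mathbb EL_t}{t}\le\mathbb P(B^c)+\mathbb P(F)+\frac{\mathbb EL_\tau}{t}
\le\beta(s)+\sqrt{\frac{3s}{t}}+\frac{s+\sqrt{3st}}{t}
\le\beta(s)+5\sqrt{\frac st}.
$$

Together with (3.3), this proves (3.1). ∎

**Corollary 3.3.** *Consider $C_n^d$ with $n\ge2$ and $d\ge1$, and let $s=dn^2\log(2d)$. For all initial states and all $t\ge2400s$,*
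$$
\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1\le e^{-t/(4000s)}\,k .
$$
*In particular, (1.1) holds in every dimension with constants independent of $n$.*

*Proof.* The coordinates of the continuous time walk are independent walks of rate $1/d$ on the cycle. Couple two copies by letting each pair of coordinates move independently until they agree, and together afterwards. Until then, their difference is a simple random walk of rate $2/d$ modulo $n$, which reaches $0$ in mean time at most $dn^2/8$. Markov's inequality and the Markov property give
$$\beta(s)\le d\,2^{-\lfloor4s/(dn^2)\rfloor}\le1/2.$$
Now use (3.2) and the bound $2(3/4)^{\lfloor u\rfloor}\le e^{-u/10}$ for $u\ge6$. ∎

**Remark 3.4.** Let $\pi$ be the stationary distribution of $\mathbf P$, and let
$$\mathcal T=\inf\Big\{t\ge0:\max_x\tfrac12\|\delta_xP_t-\pi\|_1\le1/4\Big\}$$
be the mixing time. Then $\beta(\mathcal T)\le1/2$, so (3.2) holds with $s=\mathcal T$. If $t<\mathcal T$, then $\beta(t)>1/4$. By Jensen's inequality, there are then two initial states for which $\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1>k/2$ under every coupling. So the meteor process equilibrates in time $\mathcal T$, up to universal constant factors. This is the conjecture in [3], Remark 3.7.

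## 4. Meteor processes on high-dimensional tori

Corollary 3.3 has a factor $\log(2d)$ both in the waiting time and in the exponent. We will show that it can be removed from the exponent but not from the waiting time. This section does not use Section 3.

**Theorem 4.1.** *Consider $C_n^d$ with $n\ge2$ and $d\ge1$. For all initial states and all $t\ge dn^2\log(2d)$,*

$$
\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1\le e^{-t/(dn^2)}\,k. \tag{4.1}
$$

*Proof.* Identify $V$ with $(\mathbb Z/n\mathbb Z)^d$. For $\theta\in V$, let

$$
\chi_\theta(x)=e^{2\pi i\theta\cdot x/n},\qquad
\hat f(\theta)=\sum_xf(x)\chi_\theta(x),\qquad
\lambda_\theta=\frac1d\sum_{j=1}^d\Big(1-\cos\frac{2\pi\theta_j}{n}\Big).
$$

Below, $\theta$ and $\eta$ range over the nonzero frequencies. For these, $\lambda_\theta>0$ and $\sum_\theta\lambda_\theta=k$.

*Step 1.* We will show that if $f$ is deterministic with sum zero and $f_t=fK_t$, then

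$$
\mathbb E\|f_t\|_1^2\le2\|f\|_1^2\sum_\theta e^{-t\lambda_\theta}. \tag{4.2}
$$

A hit at $x$ subtracts $\lambda_\theta f(x)\chi_\theta(x)$ from $\hat f(\theta)$. The resulting changes of $|\hat f(\theta)|^2$, summed over $x$, equal
$$-2\lambda_\theta|\hat f(\theta)|^2+\lambda_\theta^2\sum_xf(x)^2.$$
By Parseval's identity, the vector with entries $z_\theta(t)=\mathbb E|\hat f_t(\theta)|^2/\lambda_\theta$ therefore solves $z'=Hz$, where

$$
(Hz)_\theta=-2\lambda_\theta z_\theta+\frac{\lambda_\theta}{k}\sum_\eta\lambda_\eta z_\eta
=\sum_\eta\frac{\lambda_\theta\lambda_\eta}{k}(z_\eta-z_\theta)-\lambda_\theta z_\theta. \tag{4.3}
$$

Thus $H$ is the generator of a Markov chain $X$ with symmetric jump rates $\lambda_\theta\lambda_\eta/k$, with killing at rate $\lambda$ added. In particular, $e^{tH}$ is symmetric and has nonnegative entries. Start $X$ from the uniform distribution, which is stationary for it. The Feynman–Kac formula and Jensen's inequality give

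$$
\langle\mathbf 1,e^{tH}\mathbf 1\rangle
=(k-1)\,\mathbb E\,e^{-\int_0^t\lambda_{X_u}du}
\le\frac{k-1}{t}\int_0^t\mathbb E\,e^{-t\lambda_{X_u}}\,du
=\sum_\theta e^{-t\lambda_\theta}.
$$

Write $\lambda^{-1}$ for the vector $(1/\lambda_\theta)$. By (4.3), $\lambda=-H\mathbf 1$ and $-H\lambda^{-1}\le2\cdot\mathbf 1$. Also $z(0)\le\|f\|_1^2\lambda^{-1}$. The Cauchy–Schwarz inequality and Parseval's identity now yield

$$
\begin{aligned}
\mathbb E\|f_t\|_1^2\le\langle\lambda,z(t)\rangle
&\le\|f\|_1^2\,\langle-H\mathbf 1,e^{tH}\lambda^{-1}\rangle\\
&=\|f\|_1^2\,\langle\mathbf 1,e^{tH}(-H\lambda^{-1})\rangle
\le2\|f\|_1^2\,\langle\mathbf 1,e^{tH}\mathbf 1\rangle .
\end{aligned}
$$

This proves (4.2).

*Step 2.* Let $q=e^{-8t/(dn^2)}$, so that $q\le(2d)^{-8}$. Since $1-\cos(2\pi a/n)\ge8a^2/n^2$ for $|a|\le n/2$,

$$
\sum_\theta e^{-t\lambda_\theta}\le\Big(1+2\sum_{a\ge1}q^{a^2}\Big)^d-1\le e^{3dq}-1\le4dq.
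$$

Condition on the initial states and apply (4.2) to $f=\mathcal M_0-\widetilde{\mathcal M}_0$, for which $\|f\|_1\le2k$. Because $q^{3/4}\le(2d)^{-6}\le1/(64d)$, we obtain
$$\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1^2\le32dq\,k^2\le q^{1/4}k^2.$$
Taking square roots gives (4.1). ∎

**Proposition 4.2.** *Consider $C_n^d$ with $n\ge2$ and $d>16$. Let $\mathcal M_0=k\delta_0$ and $\widetilde{\mathcal M}_0\equiv1$. If $t\le dn^2\log(d/16)/(4\pi^2)$, then $\mathbb E\|\mathcal M_t-\widetilde{\mathcal M}_t\|_1\ge k$ under every coupling.*

*Proof.* Let $\nu$ be the uniform distribution on $V$. By Jensen's inequality, the expectation is at least $k\|\delta_0P_t-\nu\|_1$.

Let $\phi(x)=\sum_{j=1}^d\cos(2\pi x_j/n)$. The coordinates are independent under both $\delta_0P_t$ and $\nu$, so $\phi$ has variance at most $d$ under each. Its mean under $\nu$ is $0$, and its mean under $\delta_0P_t$ is
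$$d\,e^{-t(1-\cos(2\pi/n))/d}\ge d\,e^{-2\pi^2t/(dn^2)}\ge4\sqrt d.$$
By Chebyshev's inequality, the set $\{\phi>2\sqrt d\}$ has probability at most $1/4$ under $\nu$ and at least $3/4$ under $\delta_0P_t$. Hence $\|\delta_0P_t-\nu\|_1\ge1$. ∎

**Remark 4.3.** Given $c_2,c_3>0$, choose $d$ with $\log(d/16)\ge4\pi^2c_2$. By Proposition 4.2, (1.1) fails at $t=c_2dn^2$, however large $n$ is. So $c_2$ cannot be independent of $d$, and the waiting time in Theorem 4.1 has the smallest possible order.
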